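\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}
\begin{titlepage}

\begin{center}
\Large
{\bf Einstein Dynamics of Spinor Bose-Einstein Condensates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1in}

\begin{abstract}
\noindent The nonlinear Einstein equations are reproduced, with no assumption
of symmetry, by a spinor Bose-Einstein condensate with constant couplings. The
condensate obeys a Gross-Pitaevskii equation with linear spin-orbit coupling
and two-body contact interactions. It is not driven, and the spacetime is
selected by its initial state. For homogeneous universes of all Bianchi types
the correspondence is exact over the whole cosmic history. Six components
suffice for closed, flat and open barotropic Friedmann models, and twenty-eight
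for the Mixmaster universe. Every smooth inhomogeneous solution in harmonic
coordinates on a slab with toroidal sections, in vacuum or with scalar field
and fluid sources, is reproduced with a uniform error of first order in a scale
parameter of the condensate. Up to the same error, the result holds near every
event of an arbitrary smooth solution.
\end{abstract}

PACS NUMBERS: 98.80.Jk, 04.20.Ex, 03.75.Mn

\end{titlepage}

Sound in a moving fluid propagates as a scalar field does on a curved spacetime
\cite{unruh}, and this observation has grown into a broad programme of analogue
gravity. (A survey is given in Ref.~\cite{blv}.) Its usual limitation is that
the effective metric does not obey the Einstein equations. Condensates have
been shown to yield a modified Newtonian gravity \cite{gls} and Nordstr\"om
gravity \cite{blm}. Spinor systems provide analogues of linearized
gravitational waves \cite{shannon} and of quantum fields on a prescribed
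Bianchi IX background \cite{calzetta}.

A correspondence with nonlinear Einstein dynamics was found by Lidsey
\cite{lidsey}, who identified the width of a trapped, two--dimensional
condensate with the scale factor of a closed Friedmann--Robertson--Walker (FRW)
universe. It has been extended to time--dependent interactions \cite{herring},
to Bianchi I models, arbitrary dimension and a cosmological constant \cite{dw},
and to further scalar field cosmologies \cite{lidsey2}. (See also
Ref.~\cite{oriti}.) These constructions share two restrictions. The universe is
homogeneous, with its dynamics reduced to one Ermakov--Pinney equation, and the
trap must in general be driven at a frequency computed from the history that is
being simulated.

In this work both restrictions are removed by giving the atoms internal states.
We set $4\pi G=1$ and call a function {\em elementary} if it is built from its
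arguments and constants by finitely many arithmetic operations, real powers,
exponentials, logarithms, sines and cosines, each applied where it is smooth.
The sources are any combination of a cosmological constant $\Lambda$, a scalar
field $\phi$ with an elementary potential $U(\phi)$, and a perfect fluid. We
establish two results.

{\bf (I)} {\em For each such matter model, with an elementary equation of state
$p(\rho)$ and the fluid at rest on the homogeneous slices, there is one
condensate with constant couplings that reproduces every Bianchi universe
exactly, throughout its history.}

{\bf (II)} {\em For each such matter model, with $p=(\gamma-1)\rho$,
$1<\gamma\le2$ and $\rho>0$ if a fluid is present, there is a family of
condensates with constant couplings, labelled by $\ep>0$, with the following
property. Take any smooth solution of the Einstein equations on $[0,T]\times
T^3$ in harmonic coordinates, with $g^{00}<0$ and $g^{jk}$ positive--definite.
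For all sufficiently small $\ep$, the wavefunction prepared from its Cauchy
data exists on $[0,T]$ and yields the metric, curvature and matter fields with a
uniform error of at most $C\ep$. The constant $C$ and the threshold for $\ep$
depend on the solution, but the couplings do not.}

Several of our tools have precedents. Embeddings of ordinary differential
equations (ODEs) in conservative systems, including the use of polynomial maps
of spheres, were developed in Refs.~\cite{tao,tdl}. Lowering the degree of an
equation by adjoining monomials is an established technique \cite{kerner,opk}.
Quasilinear hyperbolic equations are approximated by dissipative semilinear
ones in relaxation schemes \cite{jinxin}, and our error estimate follows the
method of high--order approximate solutions \cite{gues}. The new step is a
number--conserving Hamiltonian with contact interactions that generates
field--dependent characteristics and remains stable in the singular limit.

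The condensate is described first. Its couplings are the coefficients of a
real, quadratic, symmetric hyperbolic system for $n$ fields,
\be
\label{Q}
\pa_t u_a=\left(A^j_{ab}+A^j_{abc}u_c\right)\pa_j u_b+F_a(u),\qquad
F_a(u)=F_{aIJ}\,\hat u_I\hat u_J ,
\ee
where $\hat u=(1,u)$ and the constants $A^j_{ab}$ and $A^j_{abc}$ are symmetric
in $a,b$. Repeated indices are summed, with $a,b,c=1,\dots,n$, $\,I,J,K=0,\dots,n$
and $j,k,l,m=1,2,3$. The Einstein equations will be cast in this form below.

The wavefunction is a complex symmetric matrix $\Psi_{IJ}(t,x)$ on a periodic
box. It has $(n+1)(n+2)/2$ components and density $|\Psi|^2=\bar\Psi_{IJ}\Psi_{IJ}$.
For $0<\ep\le1$ we introduce $S={\rm diag}(1,\sqrt\ep,\dots,\sqrt\ep)$ and
write
\be
\label{scaled}
\Psi=S\Phi S,\qquad \Phi_{00}=\psi,\quad \Phi_{0a}=v_a,\quad \Phi_{ab}=w_{ab}.
\ee
The energy is
\be
\label{energy}
E=\int d^3x\left[\frac{\ep}{2}|\nabla\Psi|^2+{\cal E}_{\rm so}+{\cal E}_1+{\cal E}_2\right],
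\ee
where
\begin{align}
\label{Eso}
{\cal E}_{\rm so}&=i\ep\left[2A^j_{ab}\bar v_a\pa_jv_b
+\Gamma^j_{abc}\left(\bar v_a\pa_jw_{bc}+\bar w_{bc}\pa_jv_a\right)\right],\\
\label{E1}
{\cal E}_1&=\ep^{-2}\,\bar{\cal C}_{ab}{\cal C}_{ab},\qquad
{\cal C}_{ab}\equiv\Psi_{00}\Psi_{ab}-\Psi_{0a}\Psi_{0b},\\
\label{E2}
{\cal E}_2&=2i\,{\rm tr}\left(\bar\Psi\Omega\Psi\right),\qquad
\Omega\equiv S(G-G^T)S ,
\end{align}
and
\be
\label{defs}
\Gamma^j_{abc}\equiv\tfrac12\left(A^j_{abc}+A^j_{acb}-A^j_{bca}\right),\qquad
G_{aK}\equiv F_{aIJ}\,{\rm Re}\left(\bar\Phi_{0I}\Phi_{JK}\right),\qquad G_{0K}\equiv0 .
\ee
The constants $\Gamma^j_{abc}$ are symmetric in $b,c$ and satisfy
\be
\label{christ}
\Gamma^j_{abc}+\Gamma^j_{cab}=A^j_{acb}.
\ee
The dynamics is given by the Gross--Pitaevskii equation
\be
\label{gp}
i\,\pa_t\Psi=\frac{\delta E}{\delta\bar\Psi},
\ee
with the gradient taken among symmetric matrices. Stretching space and time by
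$1/\ep$ restores units in which $\hbar$ and the atomic mass are unity.

Each term in Eq.~(\ref{energy}) is of a type familiar from spinor gases
\cite{ku,lin}. Eq.~(\ref{Eso}) is a Hermitian spin--orbit coupling, linear in
momentum. The terms ${\cal E}_1$ and ${\cal E}_2$ are real and contain two
factors each of $\Psi$ and $\bar\Psi$, so they are two--body contact
interactions that conserve atom number. For $n=1$, ${\cal E}_1$ is the
singlet--channel repulsion that makes a spin--1 gas ferromagnetic. It locks
$\psi w$ to $vv^T$, and the spin--orbit coupling between $v$ and $w$ then acts
on $v$ as a velocity that depends on $v$ itself.

To write Eq.~(\ref{gp}) in components, note that
${\cal E}_2=2i\,{\rm tr}[(G-G^T)S^2\Phi S^2\bar\Phi S^2]$. Expanding in $\ep$
gives
\be
\label{V}
{\cal E}_2=\ep V,\qquad V=V_0+\ep V_1,\qquad
V_0=2iG_{a0}\left(\psi\bar v_a-\bar\psi v_a\right),
\ee
where $V_1$ is a polynomial in $\Phi$, $\bar\Phi$ and $\ep$, and $V_0$ does not
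contain $w$. In terms of $\lambda\equiv\ep^{-2}{\cal C}$, Eq.~(\ref{gp}) becomes
\begin{align}
\label{eqpsi}
i\pa_t\psi&=\ep\left(-\tfrac12\nabla^2\psi+\bar w_{ab}\lambda_{ab}
+\frac{\pa V}{\pa\bar\psi}\right),\\
\label{eqv}
2i\pa_tv_a&=-\ep\nabla^2v_a+2iA^j_{ab}\pa_jv_b+i\Gamma^j_{abc}\pa_jw_{bc}
-2\lambda_{ab}\bar v_b+\frac{\pa V}{\pa\bar v_a},\\
\label{eqw}
i\ep\pa_tw_{bc}&=-\tfrac12\ep^2\nabla^2w_{bc}+i\Gamma^j_{abc}\pa_jv_a
+\bar\psi\lambda_{bc}+\ep\frac{\pa V_1}{\pa\bar w_{bc}},\\
\label{eqlam}
\ep\lambda_{ab}&=\psi w_{ab}-v_av_b .
\end{align}

We turn next to homogeneous cosmology. In a Bianchi universe, choose an
invariant orthonormal triad $e_j$ that is parallel transported in cosmic time,
$\tau$. Let $[e_j,e_k]=C^l_{jk}e_l$, let $H_{jk}$ be the expansion tensor, and
let $H=H_{jj}/3$ be the Hubble parameter. The evolution equations are \cite{we}
\begin{align}
\label{bianchi}
\frac{dH_{jk}}{d\tau}&=-3HH_{jk}-{}^{(3)}\!R_{jk}+(\rho-p+2U+\Lambda)\,\delta_{jk},
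\nonumber\\
\frac{dC^l_{jk}}{d\tau}&=H_{lm}C^m_{jk}-H_{jm}C^l_{mk}-H_{km}C^l_{jm},\\
\frac{d\rho}{d\tau}&=-3H(\rho+p),\qquad
\frac{d^2\phi}{d\tau^2}=-3H\frac{d\phi}{d\tau}-U',\qquad
\frac{d\ell}{d\tau}=H\ell ,\nonumber
\end{align}
where $\ell$ is the mean scale factor and the spatial Ricci tensor is a fixed
quadratic form in the $C^l_{jk}$. The Bianchi type and the constraint equations
restrict only the initial values. If $p$ is linear in $\rho$ and $U$ is at most
quadratic, Eqs.~(\ref{bianchi}) already have the form
\be
\label{ode}
\frac{du}{d\tau}=F(u)
\ee
with $F$ quadratic. For other elementary $p$ and $U$ they are brought to this
form by the prolongation described after Eq.~(\ref{shs}).

Given any solution of Eq.~(\ref{ode}), define a real unit vector $y$, a uniform
wavefunction and a laboratory time by
\be
\label{exact}
y=\frac{S\hat u}{\sqrt{1+\ep|u|^2}},\qquad \Psi=yy^T,\qquad
dt=\left(1+\ep|u|^2\right)d\tau .
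\ee
This is an exact solution of Eq.~(\ref{gp}) for every $\ep$. The derivative
terms vanish on it, and so does the gradient of ${\cal E}_1$, because
${\cal C}=0$. In the gradient of ${\cal E}_2$, the variation of $\Omega$
contributes $2i\,{\rm tr}(\delta\Omega\,\Psi\bar\Psi)$. This is zero, since
$\delta\Omega$ is antisymmetric and $\Psi\bar\Psi$ is symmetric for real
$\Psi$. Eq.~(\ref{gp}) therefore reduces to
\be
\pa_t\Psi=\Omega\Psi-\Psi\Omega ,
\ee
which holds if $dy/dt=\Omega y$. Now $\Phi=y_0^2\hat u\hat u^T$, so that
$G_{aK}=y_0^4F_a(u)\hat u_K$ and
\be
\Omega=y_0^3\left(fy^T-yf^T\right),\qquad f\equiv\left(0,\sqrt\ep\,F(u)\right).
\ee
Differentiating the first of Eqs.~(\ref{exact}) gives
$dy/d\tau=y_0[f-(f\cdot y)y]$. Since $d\tau/dt=y_0^2$, we obtain
$dy/dt=\Omega y$, as required.

The cosmological variables are recovered from ratios of spinor components:
\be
\label{read}
u_a\longleftrightarrow\frac{\Psi_{0a}}{\sqrt\ep\,\Psi_{00}} .
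\ee
Eq.~(\ref{exact}) is defined wherever the solution of Eq.~(\ref{ode}) exists,
so the whole history is covered and (I) follows. Moreover,
$du/dt=F(u)/(1+\ep|u|^2)$ is bounded, which places any blow--up of $u$, such as
the big bang, at infinite laboratory time. The dictionary is collected in
Table 1.

\begin{table}
\begin{center}
\begin{tabular}{||c|c||}
\hline \hline
Cosmological Quantity & Condensate Quantity \\
\hline
$d\tau$ & $\Psi_{00}\,dt$ \\
$u_a=(H_{jk},\,C^l_{jk},\,\rho,\,\ell,\dots)$ & $\Psi_{0a}/(\sqrt\ep\,\Psi_{00})$ \\
$u_au_b$ & $\Psi_{ab}/(\ep\,\Psi_{00})$ \\
matter model & interaction constants $F_{aIJ}$ \\
Bianchi type, sign of curvature & initial state \\
\hline \hline
\end{tabular}
\end{center}
\footnotesize{Table 1: The exact correspondence between Bianchi universes and
uniform spinor condensates. Quantities quadratic in $u$, such as the spatial
curvature, are read from the components $\Psi_{ab}$. The Friedmann constraint
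thereby becomes a linear relation among the components of the wavefunction.}
\end{table}

Particular families of models need fewer components. An FRW universe with
$p=(\gamma-1)\rho$ is described by $u=(H,\rho)$, with
\be
\frac{dH}{d\tau}=-H^2-\left(\gamma-\tfrac23\right)\rho,\qquad
\frac{d\rho}{d\tau}=-3\gamma H\rho .
\ee
One six--component condensate thus gives closed, flat and open universes,
according to the initial sign of $2\rho/3-H^2$. The closed ones are the
barotropic models of Ref.~\cite{lidsey}, now obtained without a driven trap.
For diagonal vacuum models of class A, we take $u=(H_j,N_j)$, where $H_j$ are
the principal expansion rates and $N_1=C^1_{23}$, and so on cyclically. Then
\be
\frac{dH_1}{d\tau}=-3HH_1-\tfrac12\left[N_1^2-(N_2-N_3)^2\right],\qquad
\frac{dN_1}{d\tau}=(H_1-H_2-H_3)N_1 ,
\ee
with cyclic permutations. A 28--component condensate therefore follows the
Mixmaster universe $(N_j>0)$ through all of its oscillations.

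So far only uniform states have been used. To extend the correspondence to
inhomogeneous spacetimes, we first put the field equations in the form
(\ref{Q}). In harmonic coordinates, each $h\in\{g_{\mu\nu},\phi\}$ obeys
$g^{\mu\nu}\pa_\mu\pa_\nu h=Z$, where $Z$ is an elementary function of
$g_{\mu\nu}$, $\phi$, their first derivatives and the fluid variables. With
$h_\mu=\pa_\mu h$, this becomes \cite{fm}
\be
\label{wave}
\pa_th=h_0,\quad
-g^{00}\pa_th_0=2g^{0j}\pa_jh_0+g^{jk}\pa_jh_k-Z,\quad
g^{jk}\pa_th_k=g^{jk}\pa_kh_0 .
\ee
For the fluid, let $W^\mu$ be the four--velocity,
$\Pi_{\mu\nu}=g_{\mu\nu}+W_\mu W_\nu$ and $\xi=(1-1/\gamma)\ln\rho$. Because
$W_\nu\nabla_\mu W^\nu=0$, the Euler equations take the standard symmetric form
\be
\label{euler}
\frac{W^\mu\pa_\mu\xi}{\gamma-1}+\Pi^\mu_{\ \nu}\nabla_\mu W^\nu=0,\qquad
\left(g_{\kappa\nu}+2W_\kappa W_\nu\right)W^\mu\nabla_\mu W^\nu
+\Pi^\mu_{\ \kappa}\pa_\mu\xi=0 .
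\ee
The matrix multiplying the time derivatives is positive--definite by the
Cauchy--Schwarz inequality, since $\Pi^{00}<(W^0)^2$ and $\gamma-1\le1$. The
Christoffel symbols are algebraic in the unknowns of Eq.~(\ref{wave}).
Together, Eqs.~(\ref{wave}) and (\ref{euler}) form a system
\be
\label{shs}
{\cal A}^0(q)\,\pa_tq={\cal A}^j(q)\,\pa_jq+{\cal F}(q)
\ee
with symmetric matrices ${\cal A}^\mu$, positive--definite ${\cal A}^0$ and
elementary coefficients.

Every such system has a prolongation of the form (\ref{Q}). Write
${\cal A}^0=L^TL$, where the Cholesky factor $L$ is again elementary. Let
$\theta$ be the finite list consisting of $q$, the entries of ${\cal A}^\mu$,
${\cal F}$, $L$ and $L^{-1}$, and all intermediate expressions used in building
them. Adjoin the reciprocal of the argument of each power and logarithm and of
each divisor, and include sines and cosines in pairs. By the chain rule,
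$\pa\theta/\pa q$ is then polynomial in $\theta$. For a smooth solution, define
$q_j=\pa_jq$ and $z_{kl}=L\,\pa_k\pa_lq$. Differentiating Eq.~(\ref{shs}) up to
two times in space gives
\begin{align}
\label{prolong}
\pa_t\theta&=P_1,\qquad \pa_tq_k=(P_2+Mz)_k,\nonumber\\
\pa_tz_{kl}&=(L^{-1})^T{\cal A}^jL^{-1}\,\pa_jz_{kl}+(P_3+M'z)_{kl}.
\end{align}
Here $P_1$, $P_2$, $P_3$ and $M'$ are polynomials in $(\theta,q_j)$, whereas $M$
is a polynomial in $\theta$ alone.

Give each entry of $\theta$ weight one, and each entry of $q_j$ an integer
weight $\sigma\ge1$ no smaller than the degree of $M$. Let $D$ be the largest
weight occurring in the $P$'s, in $M'$ and in $(L^{-1})^T{\cal A}^jL^{-1}$. We
take $u$ to consist of $z$ and all non--constant monomials in $(\theta,q_j)$ of
weight at most $D+\sigma$. The equation for $z$ then has the form (\ref{Q}),
with a symmetric principal part. The time derivative of one of the monomials
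has two parts. One is linear in $z$ with coefficients of weight at most
$D+\sigma$, and so is at most quadratic in $u$. The other is a sum of monomials
of weight at most $2D+\sigma$. From any of these that exceeds weight $D+\sigma$,
split off factors one at a time for as long as their total weight is at most
$D+\sigma$. The piece split off has weight greater than $D$, so the remainder
has weight less than $D+\sigma$. This part is therefore also at most quadratic
in $u$, and Eq.~(\ref{Q}) follows. For an ODE, the same argument applies with
$q_j$ and $z$ omitted.

The constants in Eq.~(\ref{Q}) depend only on the matter model. The list $u$
contains $q$ and $\pa_jq$, so the curvature is a smooth function of $u$. To
prove (II), it remains to show that the ratio (\ref{read}) tracks any smooth
solution $u$ of Eq.~(\ref{Q}) on $[0,T]\times T^3$. We use the standard result
that a linear symmetric hyperbolic system with smooth coefficients, source and
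data on $[0,T]\times T^3$ has a unique smooth solution there \cite{taylor}.

We first solve Eqs.~(\ref{eqpsi})--(\ref{eqlam}) as power series,
$\psi=\sum_s\ep^s\psi^{(s)}$, and likewise for $v$, $w$ and $\lambda$. At lowest
order we take
\be
\label{zero}
\psi^{(0)}=1,\qquad v^{(0)}=u,\qquad w^{(0)}=uu^T,\qquad
\lambda^{(0)}_{bc}=-i\Gamma^j_{abc}\pa_ju_a .
\ee
This satisfies Eqs.~(\ref{eqpsi}), (\ref{eqw}) and (\ref{eqlam}) at order
$\ep^0$. In Eq.~(\ref{eqv}), the identity (\ref{christ}) gives
\be
\label{key}
i\Gamma^j_{abc}\pa_j(u_bu_c)-2\lambda^{(0)}_{ab}u_b
=2i\left(\Gamma^j_{abc}+\Gamma^j_{cab}\right)u_b\pa_ju_c
=2iA^j_{acb}u_b\pa_ju_c .
\ee
Also, $\pa V_0/\pa\bar v_a=2iF_a(u)$, because $\psi\bar v-\bar\psi v$ vanishes on
the state (\ref{zero}). At order $\ep^0$, Eq.~(\ref{eqv}) is therefore precisely
Eq.~(\ref{Q}).

Suppose that all orders below $s\ge1$ are known. Eq.~(\ref{eqpsi}) determines
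$\psi^{(s)}$ by integration in time, with $\psi^{(s)}(0)=0$.
Eqs.~(\ref{eqlam}) and (\ref{eqw}) then give
\be
w^{(s)}_{bc}=u_bv^{(s)}_c+u_cv^{(s)}_b+\dots,\qquad
\lambda^{(s)}_{bc}=-i\Gamma^j_{abc}\pa_jv^{(s)}_a+\dots,
\ee
where the dots denote known smooth functions. On substituting into
Eq.~(\ref{eqv}), the derivatives of $v^{(s)}$ combine as in Eq.~(\ref{key}), and
\be
\pa_tv^{(s)}_a=\left(A^j_{ab}+A^j_{abc}u_c\right)\pa_jv^{(s)}_b
+B_{ab}v^{(s)}_b+B'_{ab}\bar v^{(s)}_b+\dots,
\ee
with smooth matrices $B$ and $B'$. This is a linear symmetric hyperbolic system
for the real and imaginary parts of $v^{(s)}$. We solve it on $[0,T]$ with
$v^{(s)}(0)=0$, which completes the induction.

Let $\tilde\Psi$ be the wavefunction obtained by truncating the series after
order $\ep^6$. Its initial value is
\be
\label{initial}
\tilde\Psi_{00}=1,\qquad \tilde\Psi_{0a}=\sqrt\ep\,u_a,\qquad
\tilde\Psi_{ab}=\ep\,u_au_b+\sum_{s=1}^6\ep^{s+1}w^{(s)}_{ab}\qquad (t=0).
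\ee
All time derivatives at $t=0$ can be eliminated by means of the equations just
derived. Each $w^{(s)}(0)$ is thus a fixed polynomial in $u(0)$ and its spatial
derivatives, and preparing the state requires no knowledge of the later
evolution. Eq.~(\ref{eqlam}) holds for the truncated series up to $O(\ep^7)$, so
$\ep^{-2}{\cal C}(\tilde\Psi)$ differs from the truncated $\lambda$ by
$O(\ep^6)$. It follows that
\be
\label{resid}
\ep^{-2}{\cal C}(\tilde\Psi)=O(1),\qquad
r\equiv i\pa_t\tilde\Psi-\frac{\delta E}{\delta\bar\Psi}(\tilde\Psi)=O(\ep^6),
\ee
uniformly on the slab, together with spatial derivatives of any fixed order.

We now show that the true wavefunction stays close to $\tilde\Psi$, although the
interaction ${\cal E}_1$ is of strength $\ep^{-2}$. The difference
$\chi=\Psi-\tilde\Psi$ obeys
\be
\label{error}
i\pa_t\chi={\cal H}\chi+\ep^{-2}{\cal K}\chi+{\cal R}\chi+{\cal N}(\chi)-r .
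\ee
The operator ${\cal H}$ comes from the kinetic and spin--orbit terms, and is
self--adjoint with constant coefficients. The term ${\cal N}$ is quadratic and
cubic in $(\chi,\bar\chi)$, with coefficients that are $O(\ep^{-2})$.

The two remaining terms come from linearizing the interactions. The gradient of
${\cal E}_1$ is $\ep^{-2}J^\dagger{\cal C}$, where $J$ is the Jacobian of the
holomorphic map ${\cal C}$. Varying ${\cal C}$ produces the Hermitian matrix
${\cal K}=J^\dagger J$. Varying $J^\dagger$ produces a term in $\bar\chi$ whose
coefficients are constant multiples of $\ep^{-2}{\cal C}(\tilde\Psi)$, and these
are bounded by Eq.~(\ref{resid}). We collect this term and the Hessian of
${\cal E}_2$ in the real--linear map ${\cal R}$. That Hessian is bounded too. By
Eqs.~(\ref{scaled}) and (\ref{V}), each derivative with respect to $\Psi$ costs
at most $\ep^{-1/2}$ on $\ep V_0$, which does not contain $w$, and at most
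$\ep^{-1}$ on $\ep^2V_1$. Hence ${\cal K}$, ${\cal R}$ and their spatial
derivatives are bounded independently of $\ep$. The essential point is that all
of the large linear terms in Eq.~(\ref{error}) are Hermitian.

We measure the error in the norm
\be
\|\chi\|_\ep^2=\sum_{|\alpha|\le2}\ep^{4|\alpha|}\,\|\pa^\alpha\chi\|^2_{L^2}.
\ee
This is $\ep^6$ times the squared $H^2$ Sobolev norm in the variable $x/\ep^2$.
The Sobolev and product inequalities in three dimensions therefore read
\be
\label{sob}
\sup|\chi|\le C\ep^{-3}\|\chi\|_\ep,\qquad
\|\chi_1\chi_2\|_\ep\le C\ep^{-3}\|\chi_1\|_\ep\|\chi_2\|_\ep ,
\ee
where $C$ denotes constants independent of $\ep$. Since $e^{-it{\cal H}}$
preserves this norm, Picard iteration gives a unique solution of
Eq.~(\ref{gp}), which continues for as long as the norm stays finite.

Apply $\ep^{2|\alpha|}\pa^\alpha$ to Eq.~(\ref{error}) and take the imaginary
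part of the inner product with $\ep^{2|\alpha|}\pa^\alpha\chi$. The Hermitian
terms drop out, apart from the commutator of $\pa^\alpha$ with ${\cal K}$. This
commutator consists of terms
$\ep^{2|\alpha|-2}(\pa^{\alpha-\beta}{\cal K})\,\pa^\beta\chi$ with
$|\beta|\le|\alpha|-1$, each bounded in $L^2$ by $C\|\chi\|_\ep$. Using
Eq.~(\ref{sob}) for ${\cal N}$, we find
\be
\frac{d}{dt}\|\chi\|_\ep\le C\left(\|\chi\|_\ep+\ep^{-5}\|\chi\|_\ep^2
+\ep^{-8}\|\chi\|_\ep^3+\ep^6\right).
\ee
Suppose that $\|\chi(0)\|_\ep\le\ep^6$. While $\|\chi\|_\ep\le\ep^5$, the
nonlinear terms are no larger than the linear one, and Gronwall's inequality
gives $\|\chi\|_\ep\le C'\ep^6$, with $C'$ independent of $\ep$. Once $C'\ep<1$,
the value $\ep^5$ is never reached and the solution exists on all of $[0,T]$.
Eq.~(\ref{sob}) then yields $\sup|\chi|=O(\ep^3)$. Since
$\tilde\Psi_{00}=1+O(\ep)$ and $\tilde\Psi_{0a}=\sqrt\ep\,[u_a+O(\ep)]$, we
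arrive at
\be
\label{main}
\sup_{[0,T]\times T^3}\left|\frac{\Psi_{0a}}{\sqrt\ep\,\Psi_{00}}-u_a\right|\le C\ep .
\ee
This proves (II), with the fields read from the real parts of the ratios. The
estimate holds for an open set of initial wavefunctions around
Eq.~(\ref{initial}), and laboratory time is now simply the coordinate time of
the spacetime.

No smallness of the gravitational field has been assumed. For example, a vacuum
Gowdy universe on $T^3$ has global harmonic coordinates, in which time is the
logarithm of the areal time \cite{moncrief}. Its nonlinear gravitational waves
are therefore reproduced over any finite interval, with both polarizations and
at any amplitude. The result also applies locally to spacetimes of any topology.
Near a given event, choose harmonic coordinates in which the metric is
Minkowskian at that event. Multiply the data for $u$ on the slice through the
event by a cutoff function and place them on a torus. Eq.~(\ref{Q}) is symmetric
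hyperbolic for every real $u$, so it has a smooth solution for a short time in
both directions \cite{taylor}. By finite propagation speed, this solution
agrees with the given one near the event, and Eq.~(\ref{main}) applies in both
time directions.

We close with the obstacles to a laboratory realization, which are severe. The
scattering amplitudes and spin--orbit couplings must be engineered channel by
channel, and many internal states are needed. In vacuum the count can be made
explicit by using a curvature--based reduction of Friedrich's type
\cite{friedrich} in place of Eq.~(\ref{prolong}). In Gaussian coordinates with a
parallel transported frame, let $u$ comprise the 9 triad components, 18
connection coefficients and 36 components of the curvature two--form
$R_{\mu\nu}$, whose Lorentz indices we suppress. The structure equations are
quadratic ODEs for the first two groups. The Bianchi identity and its
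contraction give
\be
\pa_tR_{jk}=e_j(R_{0k})-e_k(R_{0j})+\dots,\qquad
\pa_tR_{0k}=e_j(R_{jk})+\dots,
\ee
where the dots are bilinear in the connection and curvature. With $R_{jk}$
counted for $j<k$, this is of the form (\ref{Q}) with $n=63$, and the
condensate has 2080 components. We have not tried to minimize this number or to
optimize the tolerance $\ep^6$ on the initial state.

There are also limits of principle. As in Ref.~\cite{lidsey}, we have worked at
the mean--field level. The inhomogeneous correspondence is asymptotic rather
than exact, and it applies only while the solution and its coordinates remain
smooth. The gauge is fixed by the couplings and the constraints are imposed
through the initial state, so general covariance is not a symmetry of the gas.
Indeed, the proof applies to every system of the form (\ref{shs}), and does not
single out gravity. It does show that non--relativistic bosons with two--body
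contact interactions can carry the full nonlinear dynamics of general
relativity, including its propagating degrees of freedom. Whether this can be
achieved with the interactions of a naturally occurring atomic species remains
open.

\end{document}
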